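# An elementary proof of the convergence and consistency of bulk and boundary OPEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriwaki proved that, in a locally $C_1$-cofinite two-dimensional conformal field theory with or without boundary, every iterated operator product expansion converges on an explicit domain, and that all these expansions come from one single-valued correlation function. We give a short, self-contained proof. Convergence follows from one $\ell^1$ estimate. Single-valuedness follows by ordering the points by real part and crossing one wall at a time.

## 1. Introduction

**Known results.** Huang [Hu] derived differential equations from $C_1$-cofiniteness and used them to prove convergence of products and iterates of intertwining operators; see also [HLZ, Ta]. Huang–Kong [HK] and Kong [Ko] obtained genus-zero bulk and boundary correlation functions under stronger finiteness assumptions, using vertex tensor categories.

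The theorem for all trees under local $C_1$-cofiniteness is due to Moriwaki [M1, Theorems 3.9, 3.14, 3.21, 3.30]. His is the only proof I know. It relies on four inputs:

1. the $\mathcal D$-modules of conformal blocks, and a theorem expanding their solutions in all tree coordinates at once [M2];
2. a gluing theorem for conformal blocks [M2];
3. an action of the parenthesized braid operad on conformal blocks [M2], extended to two colours in [M1];
4. Idrissi's generators for the fundamental groupoid of the Swiss-cheese operad [Id].

**What is new.** We prove the full theorem without these inputs, and without quoting any convergence theorem for intertwining operators. The tools are linear ordinary differential equations, the monodromy theorem and Laurent series. There are two simplifications.

- The multiple series is estimated directly on its whole domain, using a differential equation in a single variable (§3). No theory of singular systems in several variables is needed.
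- Single-valuedness is proved on convex sets, by induction on the number of points (§4). No operads, conformal blocks or generators of fundamental groupoids are needed.

The proof never uses the assumption in [M1] that contragredient modules are finitely generated. It also describes the domain of each tree by one inequality per vertex.

**Borrowed ideas.** The reduction by weight and the rescaling in §3 are Huang's [Hu]. Tan [Ta] uses induction on the number of operators for products. Our estimate is a form of Frobenius's majorant argument; compare [Gu]. The tree coordinates and doubled trees are Moriwaki's, the bootstrap equations are Lewellen's [Le], and the chambers are the top cells of Fox and Neuwirth [FN].

Section 2 states the theorem, §§3–4 prove it, and §5 matches our formulation with that of [M1].

## 2. Statement

### Trees

Let $\mathrm{Conf}_n\subset\mathbb C^n$ be the set of $n$-tuples of distinct points, and let $\mathbb N=\{0,1,\dots\}$.

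Let $A$ be a planar rooted binary tree with $n$ leaves, with a variable $z_i$ at each leaf $i$. A *vertex* is a node that is not a leaf. A vertex $v$ has a left child $v'$ and a right child $v''$. Write $w\le v$ if $w$ is $v$ or a descendant of $v$. Set $\rho=0$ on leaves, and define recursively
$$z_v=z_{v''},\qquad t_v=z_{v'}-z_{v''},\qquad \rho(v)=|t_v|+\rho(v').$$
Write $z_A$ for the variable of the root. Then $z_A$ and the $t_v$ are linear coordinates on $\mathbb C^n$, with
$$z_i=z_A+\sum_{v:\ i\le v'}t_v. \tag{1}$$
The domain of $A$ is
$$\Omega_A=\{z:\ |t_v|>\rho(v')+\rho(v'')\text{ for every vertex }v\}.$$
For a leaf $i\le v$, the difference $z_i-z_v$ is a sum of distinct $t_w$. By induction, their moduli add up to at most $\rho(v)$ on $\Omega_A$. So for leaves $i\le v'$ and $j\le v''$,
$$z_i-z_j=t_v+\sum\pm t_w,\qquad\text{and}\quad \sum|t_w|<|t_v|\ \text{ on }\Omega_A, \tag{2}$$
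where the sums run over certain distinct $w<v$. In particular $\Omega_A\subset\mathrm{Conf}_n$.

### Coloured trees

Leaves are now either *bulk* or *boundary*. A *closed* tree is a bulk leaf or a product $PQ$ of closed trees. An *open* tree is a boundary leaf, an expression $\tau(P)$ with $P$ closed, or a product $PQ$ of open trees. Accordingly there are closed vertices, $\tau$-vertices and open vertices.

A coloured tree $E$ has a configuration space $X$, a complexification $\hat X$ and a double $\tilde E$. Below, $\bar P$ is a copy of $P$ with leaves $\bar i$.

- If $E$ is closed with $r$ leaves, then $X=\mathrm{Conf}_r$, $\hat X=\mathrm{Conf}_r\times\mathrm{Conf}_r$, $\tilde E=(E,\bar E)$ and $\Omega_{\tilde E}=\Omega_E\times\Omega_{\bar E}$.
- If $E$ is open with $r$ bulk and $s$ boundary leaves, then $X$ consists of $r$ distinct points in the upper half-plane and $s$ distinct real points. Here $\hat X=\mathrm{Conf}_{2r+s}$, and $\tilde E$ is obtained by replacing each $\tau(P)$ by $P\bar P$.

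We embed $X$ in $\hat X$ by $z_{\bar i}=\overline{z_i}$, and put
$$U_E=\{z\in X\cap\Omega_{\tilde E}:\ \operatorname{Re}t_v>0\text{ at every open vertex}\}.$$
The *chamber* $K_E\subset X$ is the convex open set on which the real parts strictly decrease along the leaves of $E$, read from left to right. Put $B_E=U_E\cap K_E$.

### Algebraic data

Let $V=\bigoplus_{k\ge0}V_k$ be a vertex operator algebra with conformal vector $\omega$. Our modules are graded by $L(0)$. Their weight spaces are finite-dimensional, and their weights lie in finitely many sets $\Delta+\mathbb N$ with $\Delta\in\mathbb R$. A module $M$ is *$C_1$-cofinite* if the span $C_1(M)$ of the vectors $a(-1)m$, with $a$ of positive weight, has finite codimension.

An *intertwining operator* $\mathcal Y(m,t)m'$ is a bilinear map from two modules to series in real powers of $t$ with coefficients in a third. It satisfies $\partial_t\mathcal Y(m,t)=\mathcal Y(L(-1)m,t)$ and, for $a\in V$ and $k\in\mathbb Z$,
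$$\begin{aligned}
[a(k),\mathcal Y(m,t)]&=\sum_{l\ge0}\tbinom kl\, t^{k-l}\,\mathcal Y(a(l)m,t),\\
\mathcal Y(a(k)m,t)&=\sum_{l\ge0}\tbinom kl\Big((-t)^l a(k-l)\mathcal Y(m,t)-(-t)^{k-l}\mathcal Y(m,t)a(l)\Big).
\end{aligned}\tag{3}$$
The case $a(k)=L(0)$ shows that the coefficient of $t^p$ in $\mathcal Y(m,t)m'$ has weight $\operatorname{wt}m+\operatorname{wt}m'+p$.

**(H1) Local $C_1$-cofiniteness.** The bulk and boundary state spaces are
$$F^c=\bigoplus_i M_i\otimes\bar M_i,\qquad F^o=\bigoplus_jN_j,$$
with all $M_i,\bar M_i,N_j$ $C_1$-cofinite. Both spaces have finite-dimensional weight spaces, where weight on $F^c$ means $L(0)+\bar L(0)$. There are three operations.

- The bulk OPE $Y^c(\cdot,t,\bar t)$ on $F^c$ involves only monomials $t^p\bar t^q$ with $p-q\in\mathbb Z$. On each pair of summands it is a finite sum of terms $\mathcal Y(\cdot,t)\otimes\bar{\mathcal Y}(\cdot,\bar t)$.
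- The boundary OPE $Y^o(\cdot,t)$ on $F^o$ is, on each pair of summands, a finite sum of terms $\mathcal Y(\cdot,t)$.
- The bulk-boundary OPE $Y^b(m\otimes\bar m,t)$, from $F^c$ to $F^o$, is on each summand a finite sum of terms $\mathcal Y(m,t)\bar m$.

Here $\mathcal Y,\bar{\mathcal Y}$ are intertwining operators, and each term takes values in one summand.

Put a state $a_i$ of the appropriate type at each leaf of $E$. Apply $Y^c(\cdot,t_v,t_{\bar v})$ at closed vertices, $Y^b(\cdot,t_v)$ at $\tau$-vertices and $Y^o(\cdot,t_v)$ at open vertices. Call the result $Y_E(a)$. For $u$ in the graded dual of the output space, the *iterated OPE* is the formal series
$$S_E=\langle u,e^{D_E}Y_E(a)\rangle,\qquad
D_E=\begin{cases}z_EL(-1)+z_{\bar E}\bar L(-1)&E\text{ closed},\\ z_{\tilde E}L(-1)&E\text{ open}.\end{cases}$$

> **Theorem A.** Assume (H1). For every $E$ and every local choice of the $\log t_v$, the series $S_E$ converges absolutely and locally uniformly on $\Omega_{\tilde E}$. Its germs continue holomorphically along every path in $\hat X$.

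On $U_E$ we take the principal logarithm at open vertices and $\tau$-vertices, and $\log t_{\bar v}=\overline{\log t_v}$ at closed vertices. Since $p-q\in\mathbb Z$ in $Y^c$, this makes $S_E$ a single-valued real-analytic function on $U_E$.

**(H2) Bootstrap equations.** Consider the following five pairs of trees, in which bold leaves are bulk:
$$(\mathbf{12})\mathbf 3,\ \mathbf 1(\mathbf{23});\qquad \mathbf{12},\ \mathbf{21};\qquad (12)3,\ 1(23);\qquad \tau(\mathbf{12}),\ \tau(\mathbf 1)\tau(\mathbf 2);\qquad \tau(\mathbf 1)2,\ 2\tau(\mathbf 1).$$
For each pair and all $u,a$, one real-analytic function on $X$ equals $S_E$ on $B_E$ for both trees $E$ of the pair.

> **Theorem B.** Assume (H1) and (H2). For each configuration space $X$ and all $u,a$, there is a unique real-analytic function $C(u;a)$ on $X$ that equals $S_E$ on $U_E$ for every tree $E$ with configuration space $X$. It is multilinear in $u$ and the $a_i$.
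>
> The bulk functions are symmetric in the pairs $(a_i,z_i)$. They satisfy $\partial_{z_i}C(u;a)=C(u;L(-1)_ia)$ and
> $$C(u\circ L(k-1);a)=\sum_i\sum_{l=0}^k\tbinom kl z_i^{k-l}\,C(u;L(l-1)_ia)\qquad(k\ge0),$$
> and the same identities with $\bar L,\bar z$. If $F^c$ has a vacuum vector, inserting it does not change $C$.

A subscript $i$ on an operator means that it acts on the $i$-th input. For closed trees the proof uses only $Y^c$ and the first two pairs in (H2), and the two chiral algebras may differ. For trees without bulk leaves it uses only $Y^o$ and the third pair.

## 3. Proof of Theorem A

Let $A$ be a binary tree with a $C_1$-cofinite module at each node and an intertwining operator $\mathcal Y_v(\cdot,t_v)$ at each vertex. Let $M_1,\dots,M_n$ be the modules at the leaves, and $M_0$ the module at the root. For $m\in M_1\otimes\dots\otimes M_n$ let $Y_A(m)$ be the composite, and put
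$$f(u\otimes m)=\langle u,e^{z_AL(-1)}Y_A(m)\rangle.$$
By (H1), $S_E$ is a finite sum of such series if $E$ is open, and a finite sum of products of two such series if $E$ is closed. So it suffices to prove that $f$ converges on $\Omega_A$ and continues along all paths in $\mathrm{Conf}_n$.

We work in the ring of formal series $\sum c\,z_A^k\prod t_v^{p_v}$ in which $k\in\mathbb N$ is bounded and, for each $v$, the number $\sum_{w\le v}p_w$ stays in finitely many sets $\Delta+\mathbb N$. This ring contains $f(u\otimes m)$, because that number is the weight at $v$ minus the weights of the leaves below $v$. It also contains
$$\mathcal O=\mathbb C[z_i,\ (z_i-z_j)^{-1}],$$
where the inverse of (2) is expanded as a geometric series.

### Ward identities

**Lemma 1.** For $a\in V$ and $k\ge 0$,
$$\partial_{z_i}f(u\otimes m)=f(u\otimes L(-1)_im), \tag{4}$$
$$f\big((u\circ a(k))\otimes m\big)=\sum_j\sum_{l=0}^k\tbinom kl z_j^{k-l}f(u\otimes a(l)_jm), \tag{5}$$
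$$f(u\otimes a(-1)_im)=\sum_{l\ge0}z_i^l\,f\big((u\circ a(-l-1))\otimes m\big)+\sum_{j\ne i}\sum_{l\ge0}\frac{f(u\otimes a(l)_jm)}{(z_i-z_j)^{l+1}}. \tag{6}$$
All the sums are finite, since weights are bounded below.

*Proof.* Put $a_-(x)=\sum_{l\ge0}a(l)x^{-l-1}$ and $a_+(y)=\sum_{l\ge0}a(-l-1)y^l$. Expand binomials in nonnegative powers of the second summand. Summing the first identity in (3) over $k\ge0$ and over $k<0$, and the second over $k<0$, gives
$$a_-(x)\mathcal Y(m,t)=\mathcal Y(a_-(x-t)m,t)+\mathcal Y(m,t)a_-(x),\tag{7a}$$
$$\mathcal Y(m,t)a_+(y)=a_+(y)\mathcal Y(m,t)+\mathcal Y(a_-(-t+y)m,t),\tag{7b}$$
$$\mathcal Y(a_+(y)m,t)=a_+(t+y)\mathcal Y(m,t)+\mathcal Y(m,t)a_-(t+y).\tag{7c}$$
With $d_i=z_i-z_A$, we claim that
$$a_-(x)Y_A(m)=\sum_jY_A\big(a_-(x-d_j)_jm\big),\tag{8}$$
$$Y_A(a(-1)_im)=a_+(d_i)Y_A(m)+\sum_{j\ne i}Y_A\big(a_-(z_i-z_j)_jm\big).\tag{9}$$
Both are trivial for a leaf. Let $A=PQ$ with root variable $t$, and assume both for $P$ and $Q$. Let $d_i'$ be the displacement computed within $P$ or $Q$, so that $d_i=t+d_i'$ on $P$ and $d_i=d_i'$ on $Q$.

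Equation (7a) gives (8). For (9) with $i$ in $P$, apply (9) for $P$, then (7c) with $y=d_i'$, then (8) for $Q$ with $x=t+d_i'$. For $i$ in $Q$, apply (9) for $Q$, then (7b) with $y=d_i'$, then (8) for $P$ with $x=-t+d_i'$. These substitutions are legitimate because the $d_i'$ are linear forms in the variables of $P$ and $Q$, and the total degree of $Y_P\otimes Y_Q$ in those variables is bounded below.

From $[L(-1),a(l)]=-l\,a(l-1)$ we have $e^{zL(-1)}a_\pm(x)=a_\pm(x+z)e^{zL(-1)}$. This turns (8) and (9) into (5) and (6).

Finally, by (1), $\partial_{t_v}=\sum_{i\le v'}\partial_{z_i}$ and $\partial_{z_A}=\sum_i\partial_{z_i}$. The residue of (8) for $a=\omega$ gives $L(-1)Y_P(m)=\sum_{i\in P}Y_P(L(-1)_im)$ for each subtree $P$. So $\partial_{t_v}$ and $\partial_{z_A}$ act on $f$ as the corresponding sums of the $L(-1)_i$ act on $m$. These derivatives span all the $\partial_{z_i}$, which proves (4). ∎

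### Reduction to finitely many series

Fix $h_0$, and let $W_0$ be the span of the functionals $u$ of weight at most $h_0$. This space is finite-dimensional and stable under $u\mapsto u\circ a(-l-1)$ for $l\ge0$. Choose graded complements $W_i$ of $C_1(M_i)$ in $M_i$, and a homogeneous basis $(\xi_\beta)$ of the finite-dimensional space $W_0\otimes W_1\otimes\dots\otimes W_n$.

Grade $W_0\otimes M_1\otimes\dots\otimes M_n$ by the sum $|\xi|$ of the weights of all factors. We claim that every homogeneous $\xi$ satisfies
$$f(\xi)=\sum_{\beta:\ |\xi|-|\xi_\beta|\in\mathbb N}c_\beta\, f(\xi_\beta),\tag{10}$$
where $c_\beta\in\mathcal O$ has a pole of order at most $|\xi|-|\xi_\beta|$ along each diagonal.

Indeed, $\xi$ is a combination of vectors of the same weight, each either some $\xi_\beta$ or of the form $u\otimes a(-1)_im$ with $\operatorname{wt}a>0$. Apply (6) to the latter. Terms of the first sum lower the weight by $2\operatorname{wt}a+l$ and have no pole. Terms of the second lower it by $l+1$ and have a pole of order $l+1$. Induction on $|\xi|$ proves the claim.

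### The estimate

Fix $z\in\Omega_A$. For a formal series $g$, let $\|g\|\in[0,\infty]$ be the sum of the absolute values of its terms at $z$. For a vector or matrix, add the norms of the entries. This norm is submultiplicative, and by (2) it is finite on $\mathcal O$.

We prove $\|f(\xi)\|<\infty$ by induction on $n$. For $n=1$, $f(\xi)$ is a polynomial. For $n>1$, choose a vertex whose children are both leaves, say $i$ and $j$, and let $t=z_i-z_j$ be its variable. Then $\partial_t=\partial_{z_i}$. Let $g$ be the vector with entries $t^{|\xi_\beta|}f(\xi_\beta)$. By (4), and by (10) applied to $L(-1)_i\xi_\alpha$,
$$t\,\partial_tg=\Lambda g,\qquad \Lambda_{\alpha\beta}=|\xi_\alpha|\,\delta_{\alpha\beta}+t^{|\xi_\alpha|+1-|\xi_\beta|}c_{\alpha\beta}.$$
The entries of $\Lambda$ lie in $\mathcal O$ and have no pole along $z_i=z_j$. Every other difference (2) has a leading variable different from $t$. Hence the expansion of $\Lambda$ contains no negative powers of $t$.

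Write $\Lambda=\sum_{k\in\mathbb N}\Lambda_k$ and $g=\sum_pg_p$, where $\Lambda_k$ and $g_p$ collect the terms of degree $k$ and $p$ in $t$. Only finitely many $p$ occur below any bound.

Each $\|g_p\|$ is finite by induction. To see this, collapse the chosen vertex to a leaf. The coefficient of a power of $t$ in $f(\xi_\beta)$ is a series $f$ for this smaller tree. The remaining coordinates of $z$ lie in its domain, because collapsing does not increase any $\rho$.

Put $b=\|\Lambda\|<\infty$. From $p\,g_p=\sum_k\Lambda_kg_{p-k}$ we get, for every $N\ge b+1$,
$$\sum_{p\le N}|p|\,\|g_p\|\le b\sum_{p\le N}\|g_p\|,\qquad\text{hence}\qquad \sum_{b+1\le p\le N}\|g_p\|\le b\sum_{p<b+1}\|g_p\|.$$
The last bound is finite and independent of $N$. So $\|g\|<\infty$, and (10) gives $\|f(\xi)\|<\infty$ for every $\xi$.

The convergence is locally uniform. On a small box in the moduli $|z_A|,|t_v|$, each monomial is bounded by its absolute value at one of the finitely many corners.

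### Continuation

By (4) and (10), the vector $\mathbf f=(f(\xi_\beta))$ satisfies equations $\partial_{z_i}\mathbf f=\Lambda^{(i)}\mathbf f$ with matrices $\Lambda^{(i)}$ over $\mathcal O$. Suppose a holomorphic solution is given near the centre of a ball in $\mathrm{Conf}_n$. Solving the resulting linear ordinary differential equation along each radius extends it holomorphically to the ball. The extension solves the system by the identity theorem.

Covering a path by balls of a fixed radius, we see that $\mathbf f$ continues along every path. By (10), so does every $f(\xi)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

### Extension to convex sets

**Lemma 2.** The sets $U_E$ and $B_E$ are nonempty and connected.

*Proof.* Use as real-linear coordinates the overall position and one coordinate per vertex of $E$. This coordinate is $t_v$ at a closed vertex, $\operatorname{Im}t_v$ at a $\tau$-vertex and $\operatorname{Re}t_v$ at an open vertex.

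The set $U_E$ is cut out by requiring, at each $v$, that $|t_v|>\rho(v')+\rho(v'')$ and, if $v$ is not closed, that its coordinate is positive. These conditions imply membership in $X$: the points are distinct by (2), and a bulk leaf $i$ below a $\tau$-vertex $v$ has $\operatorname{Im}z_i\ge\frac12\operatorname{Im}t_v-\rho(v')>0$. For $B_E$ we add, at each closed or open vertex,
$$\operatorname{Re}t_v>\kappa_v:=\max_{j\le v''}\operatorname{Re}(z_j-z_{v''})-\min_{i\le v'}\operatorname{Re}(z_i-z_{v'}),\qquad\text{where }\kappa_v\ge0.$$

The conditions at $v$ involve only its own coordinate and those below it. Choose the coordinates from the bottom up. Given the earlier ones, each ranges over a half-line, the exterior of a disc centred at $0$, or the part of such an exterior with $\operatorname{Re}t_v>\kappa_v$. These sets are nonempty and connected. An open set with connected projection and connected fibres is connected, so the lemma follows. ∎

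By Theorem A, Lemma 2 and the monodromy theorem, $S_E$ extends uniquely from $B_E$ to a real-analytic function on the convex set $K_E$. If a convex open set $H\subset X$ meets $K_E$, this function extends in turn from the convex set $H\cap K_E$ to $H$. Call the result $S_E^H$.

### Clusters

Write $E=E'\circ E''$ if $E$ is obtained by substituting $E''$ for a leaf $*$ of $E'$. The leaf $*$ is bulk if $E''$ is closed, and boundary if $E''$ is open. Let $X',X''$ be the configuration spaces of $E',E''$.

For $p=(x,y)\in X'\times X''$ and $\lambda\in\mathbb C$, define $\gamma_\lambda(p)$ by keeping the points of $x$ other than $*$ and putting
$$z_i=x_*+\lambda y_i,\qquad z_{\bar i}=\overline{x_*}+\lambda\overline{y_i}$$
for the leaves $i$ of $E''$. The second formula applies to bulk leaves only.

The following facts are immediate from the defining inequalities. Each holds uniformly for $p$ in a compact set.

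- For small $\lambda\ne0$ we have $\gamma_\lambda(p)\in\hat X$. If also $\lambda>0$, then $\gamma_\lambda(p)\in X$.
- If $p\in B_{E'}\times B_{E''}$ and $\lambda\ne0$ is small, then $\gamma_\lambda(p)\in\Omega_{\tilde E}$. If also $\lambda>0$, then $\gamma_\lambda(p)\in B_E$.

Indeed, the inequalities inside $E''$ are merely rescaled, and the others are small perturbations of strict inequalities for $x$.

**Lemma 3.** Let $E_k=E_k'\circ E_k''$ for $k=0,1$ be trees for $X$, where $E_0''$ and $E_1''$ have the same leaves and are both closed or both open. Assume Theorem B for $X'$ and $X''$. Let $H\subset X$ and $\Pi\subset X'\times X''$ be convex open sets such that:

- $\Pi$ meets $B_{E_k'}\times B_{E_k''}$ for $k=0,1$;
- $\gamma_\lambda$ maps each compact subset of $\Pi$ into $H$ for all small $\lambda>0$.

Then $S_{E_0}^H=S_{E_1}^H$.

*Proof.* Pick $p_k\in\Pi\cap(B_{E_k'}\times B_{E_k''})$. Shrink $\Pi$ to a relatively compact convex neighbourhood of the segment $[p_0,p_1]$. We may assume that the inputs at the leaves of $E_k''$ are homogeneous, of total weight $\delta$.

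Put $\lambda=e^\sigma$. For real $\sigma$ below a sufficiently negative $\sigma_0$, define
$$\phi_k(\sigma,p)=e^{\delta\sigma}\,S_{E_k}^H(\gamma_\lambda(p)).$$
By Theorem A and the monodromy theorem, $\phi_k$ extends to a real-analytic function on the convex set $\{\operatorname{Re}\sigma<\sigma_0\}\times\Pi$, holomorphic in $\sigma$.

Let $C',C''$ be the correlation functions on $X',X''$. We display only the input of $C'$ at $*$ and the output functional of $C''$. We claim that
$$\phi_k(\sigma,p)=\sum_he^{h\sigma}c_h(p),\qquad c_h(x,y)=\sum_\nu C'(e_\nu;x)\,C''(e_\nu^*;y),\tag{11}$$
where $(e_\nu)$ is a basis of the states of weight $h$ at $*$, and $(e_\nu^*)$ is the dual basis.

The right side of (11) does not depend on $k$. For $\lambda>0$ the map $\gamma_\lambda$ is the restriction of a linear surjection, so $\gamma_\lambda(\Pi)$ is open in $H$. Thus (11) implies the lemma.

*Proof of (11) for $p$ near $p_k$ and $\operatorname{Re}\sigma\ll0$.* Here $\phi_k$ is given by the absolutely convergent series $S_{E_k}$. Let $\psi_h$ be the weight-$h$ component of $Y_{E_k''}$ at $y$. It is homogeneous of degree $h-\delta$ in the variables of $E_k''$. Grouping terms by $h$ gives
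$$\phi_k=\sum_he^{h\sigma}S_{E_k'}(\psi_h;x^\lambda),$$
with $h$ in finitely many sets $\Delta+\mathbb N$. Here $x^\lambda$ is $x$ with $z_*$ (and $z_{\bar*}$, if $*$ is bulk) displaced by $\lambda$ times the corresponding root variable of $y$. By (4) and Taylor's formula, with $D=D_{E_k''}(y)$,
$$S_{E_k'}(\psi_h;x^\lambda)=\sum_{l\ge0}\frac{\lambda^l}{l!}\,S_{E_k'}(D^l\psi_h;x).$$

Consider one class of $h$ modulo $\mathbb Z$, and factor out the lowest power of $\lambda$. What remains is a series of functions holomorphic in a disc about $\lambda=0$, converging uniformly on circles. By Weierstrass's double series theorem we may collect powers of $\lambda$. The coefficient of $e^{h\sigma}$ is then $S_{E_k'}(\,\cdot\,;x)$ applied to the weight-$h$ component of $e^DY_{E_k''}$. By Theorem B for $X'$ and $X''$, this is $c_h(p)$.

*Proof of (11) in general.* Let $\alpha$ run over representatives of the finitely many classes of $h$ modulo $\mathbb Z$ that occur for $k=0$ or $k=1$. For $h$ outside these classes, $c_h$ vanishes near $p_k$, hence on $\Pi$.

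Let $T$ be the shift $\sigma\mapsto\sigma+2\pi i$. We have just seen that $\prod_\alpha(T-e^{2\pi i\alpha})\phi_k$ vanishes on an open set, so it vanishes everywhere. Decomposing $\phi_k$ into eigenvectors of $T$ gives
$$\phi_k=\sum_\alpha e^{\alpha\sigma}\phi_{k,\alpha}(\lambda,p),$$
with $\phi_{k,\alpha}$ single-valued for $0<|\lambda|<e^{\sigma_0}$. By Cauchy's formula, the Laurent coefficient of $\lambda^l$ in $\phi_{k,\alpha}$ is real-analytic on $\Pi$. It equals $c_{\alpha+l}$ near $p_k$, hence on all of $\Pi$. This proves (11). ∎

### The induction

Define the *size* of $X$ to be $r$ in the closed case and $2r+s$ in the open case. If $E=E'\circ E''$ and neither factor is a single leaf, then $X'$ and $X''$ have smaller size than $X$. (The tree $\tau(*)$ is not a single leaf.) We argue by induction on size, so Lemma 3 is available for every such decomposition.

**Step 1: trees with the same chamber $K$ define the same function on $K$.** Consider the moves
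$$(PQ)R\to P(QR),\qquad \tau(PQ)\to\tau(P)\tau(Q),$$
applied to any subtree. They preserve the order of the leaves. They carry every tree to the right-nested product of its leaves, with each bulk leaf $i$ replaced by $\tau(i)$ in the open case. So we may assume that $E_0$ and $E_1$ differ by one move. There are three cases.

- The move is not at the root. Let $E_k''$ be the subtree of $E_k$ where it takes place.
- The move is at the root, and one of the subtrees $P,Q,R$ involved is not a leaf. Let $E_0''=E_1''$ be that subtree.
- The move is at the root, and all the subtrees involved are leaves. Then $E_0,E_1$ is a pair in (H2).

In the first two cases apply Lemma 3 with $H=K$ and $\Pi=K_{E_0'}\times K_{E_0''}$. In the third, apply (H2). In every case $S_{E_0}^K=S_{E_1}^K$. This defines $C$ on the union of the chambers, which is dense in $X$.

**Step 2: $C$ extends across walls.** Take a configuration in which exactly one pair $i,j$ has equal real parts. Label the pair so that $\operatorname{Im}z_i>\operatorname{Im}z_j$. Then $i$ is bulk.

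Let $H\subset X$ be defined by this inequality, together with the strict order of real parts that every other pair has at the given configuration. Then $H$ is convex and open, and it meets exactly two chambers. Put
$$(E_0'',E_1'')=(ij,\ ji)\ \text{ if $j$ is bulk},\qquad (E_0'',E_1'')=(\tau(i)j,\ j\tau(i))\ \text{ if $j$ is boundary}.$$
Choose a tree $E'$ whose leaf order is the given order with $i,j$ merged into $*$. The trees $E_k=E'\circ E_k''$ then belong to the two chambers.

If $E'$ is a single leaf, $S_{E_0}^H=S_{E_1}^H$ by (H2). Otherwise the same equality follows from Lemma 3 with
$$\Pi=K_{E'}\times\{y\in X'':\operatorname{Im}y_i>\operatorname{Im}y_j\}.$$
So $C$ extends analytically to $H$. These extensions agree on overlaps, because the chambers are dense.

**Step 3: $C$ extends to all of $X$.** The remaining set $Z$ consists of configurations in which at least two pairs have equal real parts. It is the intersection of $X$ with finitely many linear subspaces of real codimension two. Hence $O\setminus Z$ is connected for every ball $O\subset X$.

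Choose $E$ such that $K_E$ meets $O$. Then $S_E^O=C$ on $O\cap K_E$, hence on $O\setminus Z$. So $C$ extends analytically over $Z$.

By construction $C=S_E$ on $B_E$. Since $U_E$ is connected, $C=S_E$ on $U_E$. The sets $B_E$ meet every chamber, so $C$ is unique, and therefore multilinear.

**The remaining properties.** Symmetry follows from uniqueness, by relabelling trees. The derivative and covariance identities hold for $S_E$ by (4) and by (5) with $a=\omega$, in each chirality. They pass to $C$ by the identity theorem. If the vacuum is placed at the leaf $i$, then $Y^c(\mathbf 1,t,\bar t)=\mathrm{id}$ gives $S_{iE}=S_E$, and this also passes to $C$. When $i$ is the only leaf, $C=\langle u,\mathbf 1\rangle$, because $L(-1)\mathbf 1=\bar L(-1)\mathbf 1=0$. This proves Theorem B. ∎

## 5. Comparison with the formulation in [M1]

**Hypothesis (H1).** This follows from conditions (LC1)–(LC3), (bLC1)–(bLC2) and (bbLC) of [M1], together with its grading axioms and (BBC1)–(BBC2). The last two say that $Y^b$ is an intertwining operator. As in [M1], the chiral algebra carries the conformal vectors of the theory.

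**Hypothesis (H2).** The first pair is axiom (FV3) of [M1], and the third is (bFV2). Those axioms set $z_3=0$. The general case follows because $u\circ e^{D_E}$ is a polynomial in the root variables with coefficients in the graded dual. For the third pair, extend the function by zero to the other components of $X$. The fourth and fifth pairs are (BB2) and (BB3).

The second pair is skew-symmetry, and it follows from (FV3) with the vacuum as third input. By (FV1) and the derivative property,
$$Y^c(a,z,\bar z)\mathbf 1=e^{zL(-1)+\bar z\bar L(-1)}a.$$
So the associativity part of (FV3) identifies $S_{\mathbf{12}}$ with the continuation of $\langle u,Y^c(a_1,z_1,\bar z_1)Y^c(a_2,z_2,\bar z_2)\mathbf 1\rangle$. It likewise identifies $S_{\mathbf{21}}$ with the continuation of the opposite product. The commutativity part says that these continuations agree.

**Complex domains.** The domain $\overline U_A$ of [M1] is the union of those sets
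$$\{t_{\rm root}\ne0,\quad 0<|t_v/t_{\mathrm{parent}(v)}|<p_v\ \text{ for every non-root vertex }v\}$$
that are contained in $\mathrm{Conf}_n$. We check that it equals $\Omega_A$.

Each inequality defining $\Omega_A$ says that a sum of monomials in the moduli of these ratios is less than $1$. So every point of $\Omega_A$ lies in such a set contained in $\Omega_A$. Conversely, suppose such a set contains a point violating the inequality at $v$. Shrink the ratios until $|t_v|=\rho(v')+\rho(v'')$. Then rotate the $t_w$ so that the leftmost leaves of $v'$ and $v''$ collide. The resulting point is still in the set, which is therefore not contained in $\mathrm{Conf}_n$.

Thus Theorem A covers all the convergence domains of [M1].

**Real domains.** For closed $E$, our $U_E$ is the set $U_E^c$ of [M1]. For open $E$, [M1] writes $U_E^o=X\cap\overline U_{\tilde E}$, and in its §§3.2–3.3 takes the factors of each boundary product in the order prescribed by the tree. Our condition $\operatorname{Re}t_v>0$ makes this convention explicit. Some such convention is necessary, because the boundary OPE is not commutative.

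The condition only selects a connected component. If $w$ is a child of an open vertex $v$, then $\overline{z_w}$ is the position of a leaf of $\tilde E$ at or below $w$, so $\rho(w)\ge2|\operatorname{Im}z_w|$. Hence $|t_v|>2|\operatorname{Im}t_v|$, and $\operatorname{Re}t_v$ never vanishes on $X\cap\Omega_{\tilde E}$. By Lemma 2, $U_E$ is the entire correctly ordered component.

Theorems A and B therefore contain Theorems 3.9, 3.14, 3.21 and 3.30 of [M1].
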